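\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title[First passage times and expansions of filtrations]{First passage
times, Doob's maximal identity and enlargements of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali and Yor gave a decomposition formula for local martingales in a
filtration enlarged with the overall supremum $S_\infty$ of a positive local
martingale which tends to zero. We give a short proof, based on cutting the
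martingale at a first passage time. It does not use the conditional law of
$S_\infty$, balayage, Az\'ema--Yor martingales or $\mathcal H^1$--BMO duality.
It also shows that the formula holds exactly when the supremum is attained, and
it supplies the term which is missing otherwise. First passage times also give
their multiplicative representation of the supermartingale of an honest time,
without any stochastic integration.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfies the usual conditions,
and local martingales are c\`adl\`ag. An honest time is the end
\[
L=\sup\{t:\ (t,\omega)\in\Gamma\}\qquad(\sup\emptyset=0)
\]
of an optional set $\Gamma$. Let $(\F^L_t)$ be the smallest right continuous
enlargement of $(\F_t)$ in which $L$ is a stopping time. Barlow \cite{barlow}
and Jeulin and Yor \cite{jy} proved that $(\F_t)$ local martingales are
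$(\F_t^L)$ semimartingales, and expressed their drift with the help of the
c\`adl\`ag supermartingale $Z^L_t=\PP(L>t\mid\F_t)$. Nikeghbali and Yor
\cite{NY} approached this theory through the time of the maximum of a local
martingale. We work with the following class, in the notation of \cite{K1}.

\begin{defn}
A local martingale $N$ is of class $(\mathcal M_0)$ if $N\geq0$, $N_0=1$,
$N_\infty\equiv\lim_{t\to\infty}N_t=0$, and $S_t\equiv\sup_{s\le t}N_s$ is
continuous.
\end{defn}

\begin{rem}
After normalization at time $0$, the class $(\mathcal C_0)$ of \cite{NY}
consists of those $N$ in $(\mathcal M_0)$ which are strictly positive and have
no positive jumps.
\end{rem}

For such an $N$, put
\[
g=\sup\{t:\ N_t=S_t\},\qquad
\G_t=\bigcap_{\varepsilon>0}\bigl(\F_{t+\varepsilon}\vee\sigma(S_\infty)\bigr).
\]
There are two theorems in \cite{NY}, and we prove both. The main enlargement
result \cite[Theorem 3.4]{NY} states that every $(\F_t)$ local martingale $X$
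is a $(\G_t)$ semimartingale (the $(H')$ hypothesis), with canonical
decomposition
\begin{equation}\label{NYformula}
X_t=\widetilde X_t
+\int_0^t\ind{g>s}\frac{d\langle X,N\rangle_s}{N_{s-}}
-\int_0^t\ind{g\le s}\frac{d\langle X,N\rangle_s}{S_\infty-N_{s-}} .
\end{equation}
The second \cite[Theorem 4.1]{NY} states that if all martingales are
continuous and the honest time $L$ avoids stopping times, then $Z^L=N/S$ for
some continuous $N$ in $(\mathcal M_0)$.

The first statement needs a caveat. In \cite{NY}, $g$ is also identified with
$\inf\{t: N_t=S_\infty\}$, which presupposes that the supremum is attained.
This is automatic for continuous $N$, but not for every $N$ in
$(\mathcal C_0)$. We prove the $(H')$ hypothesis for every $N$ in
$(\mathcal M_0)$, and \eqref{NYformula} whenever the supremum is almost surely
attained. In every other case we show that \eqref{NYformula} fails for $X=N$,
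and we give the correct formula.

The proof in \cite{NY} follows Yor's method \cite{zurich}. One computes the
martingales $\E[f(S_\infty)\mid\F_t]$, writes them as stochastic integrals by
balayage, differentiates one family of random measures with respect to another,
and concludes by $\mathcal H^1$--BMO duality. Another route, due to Jeulin
\cite{jeulin} and described in \cite[Section 3.1]{N}, starts from the theorem
of Barlow and Jeulin--Yor and enlarges a second time. Song \cite{song} treats
enlargement problems by finding local solutions and gluing them together.

We keep from \cite{NY} the idea of testing against functions of $S_\infty$, but
we use only the events $\{S_\infty>a\}$, and we cut $X$ at the first passage
time $T_a$ of $N$ above $a$. Before $T_a$, conditioning on $\{S_\infty>a\}$ is
a change of probability with the bounded density $N_{T_a}/a$. After $T_a$ the
event is known, and one only has to check that the proposed drift has mean
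zero. The closest earlier idea that we know is that of Kardaras
\cite[Section 6]{K2}, who uses Girsanov's theorem at passage times to obtain
the Jeulin--Yor formula before a random time.

In Section 2, we prove the form of Doob's maximal identity that we need, and
locate $g$.

In Section 3, we prove the enlargement theorem, and deduce \eqref{NYformula}
and its progressive version.

In Section 4, we prove the multiplicative representation, in an arbitrary
filtration.

In Section 5, we work out an example in which the supremum is not attained.

\section{Doob's maximal identity and the time of the maximum}

\subsection{Standard facts}
Integrals $\int_s^t$ are taken over $(s,t]$. We use the following textbook
results; see \cite[Chapters VI and VII]{DM} and
\cite[Chapters II--IV]{protter}.

\begin{itemize}
\item[(a)] For $H\geq0$ measurable and $B$ increasing and predictable
(resp.\ optional), $\E\int H\,dB$ is unchanged when $H$ is replaced by its
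predictable (resp.\ optional) projection. The predictable projection of a
bounded variable $\xi$ is the left limit of the martingale $\E[\xi\mid\F_s]$.
For a random time $L$, that of $\ind{s\le L}$ is $Z^L_{s-}$, $s>0$.
\item[(b)] If $X$ and $N$ are local martingales and $N$ is locally bounded,
then $[X,N]$ has locally integrable variation. Its compensator is denoted by
$\langle X,N\rangle$, and $XN-\langle X,N\rangle$ is a local martingale.
\item[(c)] For semimartingales $X$ and $Y$, the continuous part of $[X,Y]$ does
not charge $\{Y_-=0\}$. This follows from the occupation times formula and the
Kunita--Watanabe inequality.
\item[(d)] A nonnegative supermartingale stays at $0$ once it, or its left
limit, has reached $0$.
\end{itemize}

\subsection{The maximal identity}
Until the end of Section 3, $N$ is of class $(\mathcal M_0)$. It is locally
bounded, since $S$ is continuous. The two lemmas below are known
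\cite{NY,K1,AP}; we include their proofs.

\begin{lem}[Doob's maximal identity]\label{doob}
\begin{enumerate}
\item Let $a\ge1$ and $T_a=\inf\{t: N_t>a\}$. The stopped process $N^{T_a}$ is
a martingale bounded by $a$, with terminal value
$a\ind{T_a<\infty}=a\ind{S_\infty>a}$.
\item For every finite stopping time $\tau$,
\[
\PP\Bigl(\sup_{s\ge\tau}N_s>S_\tau\Bigm|\F_\tau\Bigr)
=\PP\Bigl(\sup_{s\ge\tau}N_s\ge S_\tau\Bigm|\F_\tau\Bigr)
=\frac{N_\tau}{S_\tau}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $S$ is continuous and $N_\infty=0$. For the same reasons,
$N/S_\tau$ is bounded by $1$ between $\tau$ and
$R=\inf\{s\ge\tau: N_s>S_\tau\}$, and equals $\ind{R<\infty}$ at $R$. By
optional stopping, the first probability in (2) is $N_\tau/S_\tau$. The second
is at least the first, and at most $N_\tau/S_\tau$ by Doob's maximal
inequality.
\end{proof}

\begin{lem}\label{locate}
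Almost surely, $g=\inf\{t: S_t=S_\infty\}$, $0<g<\infty$, and
\begin{equation}\label{atg}
N_{g-}=S_g=S_\infty,\qquad N_s\vee N_{s-}<S_\infty\quad\text{for }s>g.
\end{equation}
The optional projection of $\ind{s<g}$ is $Z=N/S$.
\end{lem}

\begin{proof}
Let $\gamma=\inf\{t:S_t=S_\infty\}$, which is finite since $N_\infty=0$.
Lemma \ref{doob}(2) gives $\PP(\gamma>\tau\mid\F_\tau)=N_\tau/S_\tau$; in
particular $\gamma>0$. For $1\le a<S_\infty$ we have $N_{T_a}=S_{T_a}=a$ and
$T_a<\gamma$, and $T_a\uparrow\gamma$ as $a\uparrow S_\infty$. Hence
$g\ge\gamma$ and $N_{\gamma-}=S_\infty$. The two events in Lemma \ref{doob}(2)
agree almost surely, so $\sup_{s\ge t}N_s<S_\infty$ for all rational
$t>\gamma$. This gives $g=\gamma$ and \eqref{atg}.
\end{proof}

\section{Initial expansion with $S_\infty$}

By Lemma \ref{locate}, $g$ is a $(\G_t)$ stopping time. By \eqref{atg} and (d),
the denominators in the next formula do not vanish.

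\begin{thm}\label{main}
Let $N$ be of class $(\mathcal M_0)$ and let $X$ be an $(\F_t)$ local
martingale. Then
\begin{equation}\label{formula}
X_t=\widetilde X_t
+\int_0^{t\wedge g}\frac{d\langle X,N\rangle_s}{N_{s-}}
-\int_g^{t\vee g}\frac{d\langle X,N\rangle_s}{S_\infty-N_{s-}}
+\Delta X_g\ind{g\le t},
\end{equation}
where the integrals converge absolutely and $\widetilde X$ is a $(\G_t)$ local
martingale. In particular, the $(H')$ hypothesis holds.
\end{thm}

\begin{proof}
Put $V=\langle X,N\rangle$ and define $\widetilde X$ by \eqref{formula}. By
localization, we may assume that $X_0=0$, and that $\sup_t|X_t|$ and the total
variations of $[X,N]$ and $V$ are integrable. The operations
$X\mapsto X^T$, for a stopping time $T$, and
$X\mapsto\mathbf 1_\Lambda(X^t-X^s)$, for $s<t$ and $\Lambda\in\F_s$, preserve
these assumptions and commute with the linear map $X\mapsto\widetilde X$. By
(d), $dV$ does not charge $\{N_-=0\}$.

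\smallskip
\emph{Step 1: $\E[\widetilde X_\infty]=0$.} The predictable projections of
$\ind{s\le g}$ and $\ind{s>g}$ are $N_-/S$ and $(S-N_-)/S$, and $S=S_\infty$
after $g$. So (a) gives
\begin{equation}\label{two}
\begin{aligned}
\E\int_0^g\frac{dV_s}{N_{s-}}&=\E\int_0^\infty\frac{dV_s}{S_s},\\
\E\int_g^\infty\frac{dV_s}{S_\infty-N_{s-}}
&=\E\int_0^\infty\ind{N_{s-}<S_s}\frac{dV_s}{S_s}.
\end{aligned}
\end{equation}
These identities are first obtained with $|dV|$ in place of $dV$. As $S\ge1$,
this shows that the integrals converge absolutely and that
$\sup_t|\widetilde X_t|$ is integrable.

By \eqref{atg}, $\ind{s=g}=\ind{N_{s-}=S_s}\ind{s\geq g}$. The optional
projection of this process is
$\ind{N_-=S}(1-N/S)=-\ind{N_-=S}\Delta N/S$. Summing over the jumps of $X$,
and then using (c) with $Y=S-N$, we get
\begin{equation}\label{three}
\E[\Delta X_g]
=-\E\sum_{s>0}\ind{N_{s-}=S_s}\frac{\Delta[X,N]_s}{S_s}
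=-\E\int_0^\infty\ind{N_{s-}=S_s}\frac{dV_s}{S_s}.
\end{equation}
Thus the means of the last three terms of \eqref{formula} cancel at
$t=\infty$. Since $\E[X_\infty]=0$, the claim follows.

\smallskip
\emph{Step 2: $\E[\widetilde X_\infty;\,S_\infty>a]=0$ for $a\ge1$.} Let
$T=T_a$, so that the event in question is $\{T<\infty\}$. The variable
$\widetilde X_\infty-\widetilde X_T$ vanishes outside this event, and has mean
zero by Step 1 applied to $X-X^T$. It remains to consider $\widetilde X_T$. On
$\{T<\infty\}$ we have $T<g$, hence
$\widetilde X_T=X_T-\int_0^T dV_s/N_{s-}$. By Lemma \ref{doob}(1),
$a\ind{T<\infty}=N_T$, and its predictable projection is $N_-$ on $(0,T]$.
Therefore
\[
a\,\E[\widetilde X_T;\,T<\infty]
=\E[N_TX_T]-\E\Bigl[N_T\int_0^T\frac{dV_s}{N_{s-}}\Bigr]
=\E[V_T]-\E[V_T]=0 .
\]
Here the first term is computed by (b), the local martingale $(XN-V)^T$ being
dominated by an integrable variable, and the second by (a).

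\smallskip
\emph{Step 3.} Step 2, applied to $\mathbf 1_\Lambda(X^t-X^s)$, gives
\[
\E\bigl[\widetilde X_t-\widetilde X_s;\ \Lambda\cap\{S_\infty>a\}\bigr]=0
\qquad(s<t,\ \Lambda\in\F_s,\ a\ge1).
\]
Since $S_\infty>1$ almost surely, these events form a $\pi$-system which, up to
null sets, contains $\Omega$ and generates $\F_s\vee\sigma(S_\infty)$. The
process $\widetilde X$ is $(\G_t)$ adapted, right continuous and dominated by
an integrable variable, so it is a $(\G_t)$ martingale.
\end{proof}

We now compare \eqref{formula} with \eqref{NYformula}. By Lemma \ref{locate},
the supremum of $N$ is attained if and only if $N_g=S_\infty$.

\begin{cor}\label{canonical}
\begin{enumerate}
\item If $N_g=S_\infty$ almost surely, then \eqref{NYformula} is the canonical
decomposition in $(\G_t)$ of every $(\F_t)$ local martingale $X$.
\item Otherwise \eqref{NYformula} fails for $X=N$.
\item In all cases, the canonical decomposition is \eqref{formula} with
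$\Delta X_g$ replaced by $\E[\Delta X_g\mid\G_{g-}]$.
\end{enumerate}
\end{cor}

\begin{proof}
For a finite predictable time $\tau>0$,
\[
\PP(g=\tau\mid\F_{\tau-})
=\bigl(N_{\tau-}-\E[N_\tau\mid\F_{\tau-}]\bigr)/S_\tau=0 .
\]
So the predictable process $\langle X,N\rangle$ does not jump at $g$, and the
integrals in \eqref{NYformula} and \eqref{formula} are the same. They are
$(\G_t)$ predictable.

(1) For a finite stopping time $\tau$ we have
$\PP(g=\tau)\le\PP(g\le\tau,\,Z_\tau=1)=0$. The jumps of $X$ are exhausted by
countably many stopping times, so $\Delta X_g=0$.

(2) If \eqref{NYformula} holds for $N$, then $\Delta N_g\ind{g\le t}$ is a
local martingale. It is nonpositive and starts from $0$, so it vanishes, and
$N_g=N_{g-}=S_\infty$.

(3) The times $\inf\{t:S_t\ge S_\infty-1/n\}$ announce $g$ in $(\G_t)$. Hence
the $(\G_t)$ compensator of $\Delta X_g\ind{g\le t}$ is
$\E[\Delta X_g\mid\G_{g-}]\ind{g\le t}$, where the conditional expectation is
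defined by localization.
\end{proof}

\begin{cor}\label{progressive}
The process $\widetilde X$ in \eqref{formula} is also an $(\F^g_t)$ local
martingale.
\end{cor}

\begin{proof}
It is adapted to $(\F_t^g)$, because $S_\infty=S_s$ for $s>g$. Moreover
$\F^g_t\subset\G_t$, and the localizing times used above are $(\F_t)$ stopping
times.
\end{proof}

\section{The multiplicative form of $Z^L_t$}

We say that $L$ avoids stopping times if $\PP(L=T)=0$ for every stopping time
$T$, finite or not. In particular $0<L<\infty$. Let $A$ be the dual predictable
projection of $\ind{L\le t}$, that is, the predictable increasing process with
\begin{equation}\label{dual}
\E[K_L]=\E\int_0^\infty K_s\,dA_s
\qquad\text{for all predictable }K\ge0 .
\end{equation}
Then $A_0=0$ and $\E[A_\infty]=1$. Also $A$ is continuous, since
$\E[\Delta A_T]=\PP(L=T)=0$ for predictable $T$.

The next theorem contains \cite[Theorem 4.1]{NY}. Its extension to
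discontinuous filtrations is due to Nikeghbali and Platen \cite{NP} and
Kardaras \cite{K1}; see also \cite{AP}. The formula $N=e^AZ^L$ is implicit in
\cite[Corollary 4.2]{NY}. Li \cite{Li} takes it as the definition of $N$, and
argues with It\^o's formula and the results of Az\'ema and Jeulin on the set
$\{Z^L=1\}$. We start from the same formula, but need neither tool. The
computation \eqref{mean} below is the classical one which shows that
$e^{A_t}\ind{t<L}$ is a local martingale when $A$ compensates a totally
inaccessible time $L$.

\begin{thm}\label{mult}
Let $L$ be an honest time which avoids stopping times. Then $N=e^AZ^L$ is of
class $(\mathcal M_0)$, with $S=e^A$. Hence
\[
Z^L_t=\frac{N_t}{S_t},\qquad t\geq0 .
\]
If all $(\F_t)$ martingales are continuous, so is $N$.
\end{thm}

\begin{proof}
Let $d_t=\inf\{s>t:(s,\omega)\in\Gamma\}$, a stopping time. If $t<L$ then
$d_t\le L$, so
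\[
\E[A_{d_t}-A_t]=\PP(t<L\le d_t)\le\PP(L=d_t)=0 .
\]
On $\{L\le t\}$ we have $d_t=\infty$. Letting $t$ run over the rationals, we
see that $A$ is constant after $L$.

Put $\tau_a=\inf\{t:A_t>a\}$ for $a\geq0$. For a bounded stopping time
$T\le\tau_a$, this constancy and \eqref{dual} give
\begin{equation}\label{mean}
\begin{aligned}
\E[N_T]&=\E[e^{A_T};\,L>T]=\E[e^{A_T}]-\E[e^{A_L};\,L\le T]\\
&=\E\Bigl[e^{A_T}-\int_0^Te^{A_s}\,dA_s\Bigr]=1 .
\end{aligned}
\end{equation}
So $N$ is a local martingale. We have $N_0=1$ because $L>0$, and $N_\infty=0$
because $L$ and $A_\infty$ are finite.

Clearly $S\le e^A$. On $\{\tau_a<\infty\}$, the process $A$ still increases
after $\tau_a$, so $L>\tau_a$. On this event, therefore, $Z^L_{\tau_a}=1$ and
$N_{\tau_a}=e^a$. Thus $S_t\ge e^a$ for every rational $a\geq 0$ with $a<A_t$.
Together with $S\geq1$, this gives $S=e^A$.
\end{proof}

The two theorems together give the formula of Barlow and Jeulin--Yor for these
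times, as in \cite[Corollary 4.3]{NY}.

\begin{cor}
Let $L$ be as in Theorem \ref{mult}, and write $Z=Z^L$. For every $(\F_t)$
local martingale $X$, the process
\[
X_t-\int_0^{t\wedge L}\frac{d\langle X,Z\rangle_s}{Z_{s-}}
+\int_L^{t\vee L}\frac{d\langle X,Z\rangle_s}{1-Z_{s-}}
\]
is an $(\F^L_t)$ local martingale.
\end{cor}

\begin{proof}
Since $S$ is constant after $L$, Lemma \ref{locate} gives $g\le L$. The two
times have the same supermartingale $N/S$, hence the same law, so $g=L$. In
particular $\Delta X_g=0$. As $S$ is continuous and increasing,
$d\langle X,Z\rangle=d\langle X,N\rangle/S$, and Corollary \ref{progressive}
applies.
\end{proof}

\section{An example with a jump at the maximum}

Let $\Pi$ be a Poisson process of rate $1$, in its natural filtration, and let
\[
N_t=2^{-\Pi_t}e^{t/2}.
\]
This is a strictly positive martingale without positive jumps. It tends to $0$
because $\log2>1/2$, so it is of class $(\mathcal C_0)$. Between its jumps $N$
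is strictly increasing. Hence $g$ is a jump time of $\Pi$, and
$N_g=S_\infty/2$.

For $X_t=\Pi_t-t$ we have $d\langle X,N\rangle_s=-\frac12N_{s-}\,ds$, and
Theorem \ref{main} becomes
\[
\Pi_t=\widetilde X_t+\frac{t\wedge g}{2}
+\int_g^{t\vee g}\frac{S_\infty-N_s/2}{S_\infty-N_s}\,ds+\ind{g\le t}.
\]
The last term cannot be dropped: an observer who knows $S_\infty$ sees $g$
coming, and knows that $\Pi$ will jump at that time. The Poisson formula at the
end of \cite[Section 5]{NY} needs the same correction.

\begin{rem}
The proof in \cite{NY} uses the absolute continuity of one random measure with
respect to another, and this fails on $\{N_-=S\}$. In the example,
$d\langle X,N\rangle$ charges that set, and \eqref{three} is its contribution.
That a jump at $g$ is an obstruction is also suggested by Jeulin's result on
enlargement with the terminal value of a compensator, as recalled in
\cite[Section 3.1]{N}.
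\end{rem}

\end{document}
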